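# Specific Factors as Latent Instruments: Matrix Completion with Nonignorable Missingness at the Missing-at-Random Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article studies low-rank matrix completion when the chance of observing an entry depends on that entry's own noise. The propensity is an unknown smooth function of latent variables, the joint law of the outcome and selection errors is unknown, and no covariate or instrument is observed. We show that the missing indicator matrix can supply its own instrument. In the shared factor model, the target is identified up to an additive constant exactly when the missingness has a factor that the target does not share. We then determine the minimax risk in terms of the strength $\tau$ of this latent instrument. For an $n\times n$ matrix with observation rate $p$, the risk jumps at $\tau\approx(np)^{-1/2}$, up to logarithmic factors. Above this threshold, our estimator attains the missing-at-random rate $1/(np)$, has asymptotically normal entries, and recovers the rank. Below it, no estimator is uniformly consistent.

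## 1. Introduction

Noisy matrix completion recovers a low-rank matrix $M=(m_{ij})$ from a fraction of its noisy entries $x_{ij}$. It is used in recommendation systems and in causal inference with panel data. In both settings the subjects choose which entries are seen. A viewer who unexpectedly loves a movie is more likely to rate it, so the indicator $w_{ij}$ of observing $x_{ij}$ depends on the noise in $x_{ij}$.

Existing work on informative missingness falls into two classes. The first lets the propensity depend on latent factors, but requires the noise to be independent, or mean independent, of the indicators [3, 4, 9, 13, 17]. It includes the shared factor model of A, Fan, Jing and Zhang [1],
$$m_{ij}=\lambda_{m1,i}^\top f_{s,j}+\lambda_{m2,i}^\top f_{m,j},\qquad \theta_{ij}=\lambda_{\theta1,i}^\top f_{s,j}+\rho\,\lambda_{\theta2,i}^\top f_{\theta,j}.\tag{1}$$
Here $\theta_{ij}$ is the index of the propensity, and the factors $f_s,f_m,f_\theta$ have dimensions $d_s,d_m,d_\theta$. We have inserted a strength $\rho\in(0,1]$ for the specific factor. Chen, Niu, Xu and Zhu [9] recently allowed sharing on both sides, and Huang and Gu [12] developed inference for generalized factor models under sparse uniform sampling.

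The second class lets selection depend on the unobserved value, at the price of other structure. It uses observed covariates [14], an exponential family with a separable observation probability [2, 16], or a Gaussian model with self-masking [21].

However, neither class covers the semiparametric selection model of econometrics [5, 11],
$$x_{ij}=m_{ij}+\epsilon_{ij},\qquad w_{ij}=1\{u_{ij}\le\pi_{ij}\},\tag{2}$$
where $u_{ij}$ is uniform on $[0,1]$ and the joint law of $(\epsilon_{ij},u_{ij})$ is unknown. An observed entry then has mean $m_{ij}+\mathbb E[\epsilon\mid u\le\pi_{ij}]$. Inverse probability weighting does not remove the second term. The classical remedy is an instrument, a variable that moves $\pi_{ij}$ without moving $m_{ij}$. A rating matrix comes with no such variable.

We show that the specific factor $f_\theta$ can play this role although it is never observed. In [1], the shared factors reduce the variance of an estimator that is already consistent. Under (2), the specific factors decide whether consistent estimation is possible.

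### 1.1 Contributions

This paper first characterizes identification. For a bilinear index $\Theta$ of rank at least three, $M$ is identified up to a constant exactly when it is the unique matrix of least rank in the pencil $M+t\Theta$. In model (1), rank two suffices and the condition reads $d_\theta\ge1$.

Second, we find the minimax risk for a general smooth propensity. If $\tau^2np$ exceeds a power of $\log n$, the mean squared error is of order $1/(np)$, with no logarithmic factor and no dependence on $\tau$. If $\tau^2np$ is below a negative power of $\log n$, it is of order one. Above the threshold we also obtain entrywise confidence intervals, consistent rank selection and, for analytic models, polynomial running time. We know of no earlier consistency result for matrix completion under (2) without covariates or a parametric error law.

Several ingredients are borrowed. Control functions come from [5, 11], and identification without exclusion restrictions has been studied for observed covariates in [15, 19]. Rank minimization identifies the slope of an observed regressor in [18]. We also use split-sample instruments [6], a sieve measure of ill-posedness [8], orthogonal scores [10], block cross-fitting [3], debiasing followed by projection [25], and the second moment method for spiked matrices [20]. The main new steps are a derivative identity that rules out nonlinear selection bias, and a rank test on compressed matrices whose error is of second order.

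### 1.2 Organization of the paper

Section 2 treats identification. Section 3 gives the estimator, its guarantees and the lower bounds. Section 4 estimates the rank, and Section 5 concludes. All proofs are in the appendices.

### 1.3 Notations

For a matrix $A$, we write $|A|$ for the root mean square of its entries, $\|A\|$ for its spectral norm, $\|A\|_F$ for its Frobenius norm, and $\|A\|_\infty$ for its largest absolute entry. Its singular values are $\sigma_l(A)$ and its pseudo-inverse is $A^+$. The matrix $A^\circ$ is $A$ with rows and columns centered, and $\operatorname{tail}_l(A)=\min_{\operatorname{rank}N\le l}|A-N|$. Scalar functions act entrywise.

A kernel is a function $G(a,b)$ of the latent row and column variables, with $L^2$ norm $\|G\|_2$. The set $\mathcal R_l$ consists of the kernels
$$\alpha_1(a)+\alpha_2(b)+\sum_{k\le l}\xi_k(a)\chi_k(b),$$
and $\operatorname{dist}$ is the $L^2$ distance.

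Constants $c,C$ depend only on the rank $r$, the latent domains, and the constant $L\ge1$ below. We write $X\lesssim Y$ for $X\le CY$, and $X\lessapprox Y$ for $X\le K^CY$, where $K$ is the degree in Assumption (d). The exponent $C_0$ is chosen last, larger than all the others. Throughout, $n$ is sufficiently large and $\delta=(np)^{-1/2}$.

## 2. Identification with Latent Instruments

Rows carry i.i.d. latent vectors $a_1,\dots,a_{n_1}$, and columns carry i.i.d. latent vectors $b_1,\dots,b_{n_2}$. The pairs $(\epsilon_{ij},u_{ij})$ are i.i.d., and the three families are independent. In (2) we take
$$m_{ij}=m(a_i,b_j),\qquad \pi_{ij}=p\,s(a_i,b_j),\qquad 0<p\le1.$$
Only $(w_{ij},w_{ij}x_{ij})$ is observed. The kernels and the error law may depend on $n$. An observed entry has conditional mean
$$y=m+g(s),\qquad g(t)=\mathbb E[\epsilon\mid u\le pt].$$

If $\sup ps<1$, the data say nothing about $\epsilon$ on $\{u>\sup ps\}$. Hence even the normalization $\mathbb E\epsilon=0$ leaves a common shift of $M$ undetermined. Such a shift changes no contrast or ranking, so we use the loss
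$$\ell(\hat M,M)=\min_{c\in\mathbb R}|\hat M-M-c|^2.$$

**Example 2.1 (Ignorable case).** If $\epsilon$ and $u$ are independent, $g$ is constant. This is the regression case of [1], with random factors.

**Example 2.2 (Heckman case).** A probit link with jointly normal errors gives the model of [11].

**Example 2.3 (Selection on the rating).** Let $w_{ij}=1\{\theta^0_{ij}+\beta x_{ij}+v_{ij}>0\}$, where the pairs $(\epsilon_{ij},v_{ij})$ are i.i.d. and $\beta\epsilon+v$ has a continuous law. This is (2) with index $\theta^0+\beta m$ and an unknown link.

**Assumption.**

- **(a)** We have $n\le n_1,n_2\le Ln$. The vectors $a_i,b_j$ have densities in $[1/L,L]$ on fixed convex bodies $\mathcal A,\mathcal B$ of dimension at most $d$.
- **(b)** The kernel $s$ is continuous, and its range $\mathcal S\subset[1/L,L]$ has length at least $1/L$. On $\mathcal S$, $g$ is $L$-Lipschitz and $\mathbb E[e^{|\epsilon|/L}\mid u\le pt]\le2$.
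- **(c)** We have $m\in\mathcal R_r$ with $r\ge1$, $\sup|m|\le L$, and $\operatorname{dist}(m,\mathcal R_{r-1})\ge1/L$.
- **(d)** For an integer $K\ge\log n$, the functions $m,s,g$ are uniformly within $n^{-3}$ of polynomials $\tilde m,\tilde s,\tilde g$ of degree at most $K$.

Assumption (b) imposes no link function and no rank condition on the propensity. It implies $|g|\le L$. Assumption (c) is the usual strong factor condition, with row and column effects allowed. In (d) one can take $K\asymp\log n$ if the functions extend boundedly and holomorphically to fixed complex neighborhoods of their domains. We call this the analytic case.

For a function $h$, let $[h]$ be the standard deviation of $h(s(a,b))$. The **instrument strength** is
$$\tau=\inf\Big\{\frac{\operatorname{dist}(m+h(s),\mathcal R_r)}{[h]}:\ \deg h\le K,\ 0<[h]\le8L\Big\}\in[0,1].\tag{3}$$
It measures how visibly a wrong bias correction raises the rank.

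### 2.1 Statistical Theory

Write $a=(\lambda,a')$ and $b=(f,b')$, and consider
$$m=\alpha_1(a)+\alpha_2(b)+\lambda^\top Af,\qquad \theta=\lambda^\top Bf+z(a',b'),\qquad s=F(\theta).\tag{4}$$
Here $\operatorname{rank}A=r$, the kernel $z$ is continuous, and the unknown link $F$ is positive and $C^4$ with $F'>0$. An additive $z$ represents user activity and item popularity. Model (1) is the case $\lambda=(\lambda_{m1},\lambda_{m2},\lambda_{\theta1},\lambda_{\theta2})$, $f=(f_s,f_m,f_\theta)$ and $r=d_s+d_m$, with additive effects allowed.

**Theorem 2.1.** *Let (a) and (4) hold with $z$ additive. Suppose that $\operatorname{rank}B\ge3$, or that the model is (1) with $d_s+d_\theta\ge2$. Consider the condition*
$$\operatorname{rank}(A+tB)>r\quad\text{for every }t\ne0.\tag{5}$$

1. *If (5) holds, every $C^4$ function $\phi$ with $m+\phi(\theta)\in\mathcal R_r$ is constant on the range of $\theta$. Thus $(s,y)$ determines $m$ up to a constant, among models with $m\in\mathcal R_r$ and $g\in C^4$.*
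2. *If (5) fails at $t$, there are an ignorable model with target $m$ and a nonignorable model with target $m+t\theta\in\mathcal R_r$ whose observed data have the same law.*

*In model (1), condition (5) is equivalent to $d_\theta\ge1$.*

In Example 2.3, with $\beta\ne0$ and $(m,\theta^0)$ as in (1), condition (5) reads $d_\theta>d_m$. The MovieLens fit reported in [1] has $d_\theta=0$, which is the case covered by part 2.

The quantitative version needs one more assumption.

**Assumption.**

- **(e)** Model (4) holds with $\|A\|,\|B\|,\sup|z|\le L$. The functions $F,z$ are within $n^{-3}$ of polynomials $\tilde F,\tilde z$ of degree at most $K$. One of the following holds:
  - **(e1)** $\sigma_3(B)\ge1/L$, and $\sigma_r(A+tB)\ge1/L$ for all $t$.
  - **(e2)** $\sigma_2(B)\ge1/L$, and $\sigma_r(\Pi A)\ge1/L$, where $\Pi$ projects onto $\ker B^\top$.

**Theorem 2.2.** *Under (a)–(e), if $K^{C_0}\le n$, then*
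$$\tau\ge K^{-C}\tau_{\rm lin}-n^{-3},\qquad \tau_{\rm lin}=\inf_{t\ne0}\frac{\operatorname{dist}(m+t\theta,\mathcal R_r)}{\min(|t|,1)}.$$
*Model (1) with $d_s\ge2$ and $d_\theta\ge1$ satisfies (e2), and $\tau_{\rm lin}\gtrsim\rho$.*

The selection bias is infinite dimensional, but only its component linear in $\theta$ can be weakly identified.

## 3. Estimation with Known Rank

A natural approach estimates $y$ and $s$, and then chooses $h$ so that $\hat y-h(\hat s)$ is closest to rank $r$. The plug-in error is about $\delta$, which gives a bound of order $\delta/\tau$. We reduce the error of the criterion to about $\delta^2$. A correction term removes the first-order bias, and compression onto independent subspaces of small dimension removes most of the variance.

Split the rows into three nearly equal parts, and likewise the columns. Each of the nine blocks $I\times J$ has a *successor* $I'\times J'$, obtained by advancing both parts cyclically. Put $k=(2K^2+1)^d$ and $\mu=K\sqrt{n/p}$.

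**Algorithm 1.** Run Steps 1–4 on every block, and then Step 5.

1. *Pilots.* Split $I'$ and $J'$ into $R=\lceil40\log n\rceil$ nearly equal groups $I_l,J_l$. Let $T$ be either $(w_{ij}/p)$ or $(w_{ij}x_{ij}/p)$. Let $G_l$ be the pseudo-inverse of $T_{I_l,J_l}$ after deleting its singular values that are at most $\mu$. For $(i,j)\in I\times J$, take the median over $l$ of $T_{i,J_l}G_lT_{I_l,j}$. The first choice of $T$, clipped to $[1/L,L]$, gives $\hat s$. The second, divided by $\hat s$, gives $\hat y$.

2. *Debiasing.* For a polynomial $h$, define entrywise on $I\times J$
$$Z(h)=\hat y+\frac{w(x-\hat y)}{p\hat s}-H(h),\qquad H(h)=h(\hat s)+h'(\hat s)\Big(\frac wp-\hat s\Big).$$

3. *Instruments.* Let $\mathsf T_1,\dots,\mathsf T_K$ be the Chebyshev polynomials of $[\min\hat s,\max\hat s]$. Let $U$ be spanned by the leading $k$ left singular vectors of each of $\hat y^\circ,\mathsf T_1(\hat s)^\circ,\dots,\mathsf T_K(\hat s)^\circ$, omitting zero singular values. Define $V$ from the right singular vectors. Let $\Pi_U,\Pi_V$ be the projections.

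4. *Control function.* Call $h$ *admissible* if $\deg h\le K$ and $|h(\hat s)|\le2L$. Put
$$D_l(h)=\operatorname{tail}_l\big(\Pi_UZ(h)\Pi_V\big).$$
Choose an admissible $\hat h$ with $D_r(\hat h)^2\le(r+1)\inf_hD_r(h)^2+\delta^4$, where the infimum is over admissible $h$.

5. *Completion.* On $I\times J$, take the $\hat h$ of the successor block and put $\tilde M=\hat y-\hat h(\hat s)$. Let $\hat\Pi_1$ project onto the span of $\mathbf 1$ and the leading $r$ left singular vectors of $\tilde M^\circ$. Define $\hat\Pi_2$ on the right. With $\bar w$ the overall observed fraction, set
$$\hat M=\hat{\mathcal P}\big(Z(\hat h)\big)+\hat h(\bar w/p),\qquad \hat{\mathcal P}(N)=N-(\mathrm{Id}-\hat\Pi_1)N(\mathrm{Id}-\hat\Pi_2),$$
and clip the entries to $[-3L,3L]$.

If a step is undefined, set $\hat M=0$. The number $p$ is only a normalization, and any number of the order of the observation rate may be used.

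**Remark 3.1 (Computation).** Only Step 4 goes beyond linear algebra. Let $e_l(h)$ be the $l$th elementary symmetric function of the squared singular values of $\Pi_UZ(h)\Pi_V/\sqrt{\#I\,\#J}$. It is a polynomial of degree $2l$ in the $K+1$ coefficients of $h$. Expanding the products gives, with $0/0=0$,
$$D_r^2\le(r+1)\,e_{r+1}/e_r\le(r+1)D_r^2.$$
Bisection therefore reduces Step 4 to systems of two polynomial inequalities of bounded degree in $K+1$ variables. Each is solved in $e^{O(K)}$ arithmetic operations [7]. This is polynomial in $n$ in the analytic case, although the exponent may be large.

### 3.1 Statistical Guarantee

Let $\bar s$ be the average of the $s(a_i,b_j)$. The estimator targets $M+g(\bar s)$.

**Theorem 3.1.** *Under (a)–(d), if $\tau^2np\ge K^{C_0}$, then*
$$\mathbb E\,\big|\hat M-M-g(\bar s)\big|^2\le\frac C{np},\qquad [\hat h-g]=O_p\Big(\frac{K^C}{\tau\,np}\Big).$$

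For an entry $(i,j)$ of a block, put $\Gamma=\hat{\mathcal P}(e_ie_j^\top)$, where $e_i,e_j$ are coordinate vectors, and
$$\hat{\mathbb V}_{ij}=\sum_{i',j'}\Gamma_{i'j'}^2\,\big(Z(\hat h)-\tilde M\big)_{i'j'}^2.$$

**Theorem 3.2.** *Suppose in addition that $\operatorname{var}(\epsilon\mid u\le pt)\ge1/L$ on $\mathcal S$. Then $\hat{\mathbb V}_{ij}\asymp1/(np)$ with probability tending to one, and*
$$\hat{\mathbb V}_{ij}^{-1/2}\big(\hat m_{ij}-m_{ij}-g(\bar s)\big)\to\mathcal N(0,1).$$
*The same holds for the difference of two entries of a block, with $\Gamma$ replaced by the difference of their weight matrices. In that case $g(\bar s)$ cancels.*

By Theorem 2.2, both results apply to the analytic shared factor model with $d_s\ge2$ and $d_\theta\ge1$ whenever $\rho^2np$ exceeds a sufficiently large power of $\log n$. When $\rho$ is fixed, polylogarithmically many ratings per user suffice.

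### 3.2 Optimality of the Rate and the Threshold

Fix $r\ge2$, $\mathcal A=[-1,1]^{2r}\times[0,2\pi]$ and $\mathcal B=[-1,1]^r\times[0,2\pi]$. Take $L$ large and $K=\lceil L\log n\rceil$. Let $\mathcal C(\tau_0)$ contain all models that satisfy (a)–(d) with $\tau\ge\tau_0$.

**Theorem 3.3.** *There is a constant $C$ such that, for $np\ge1$,*
$$\inf_{\hat M}\ \sup_{\mathcal C(\tau_0)}\mathbb E\,\ell(\hat M,M)\asymp\begin{cases}1/(np),& (\log n)^C/\sqrt{np}\le\tau_0\le(\log n)^{-C},\\[2pt] 1,&\tau_0\le(\log n)^{-C}/\sqrt{np}.\end{cases}$$

The first lower bound already holds for an ignorable model. The second uses two shared factor models with $d_\theta=2$, whose specific loadings and factors lie on a circle. Both have $\tau>0$. They cannot be distinguished reliably because the specific factor is too weak to detect.

## 4. Rank Estimation

The rank cannot be read from $y$, since $g(s)$ generally has infinite rank. Steps 1–3 do not use $r$, so we may define
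$$\hat r=\min\Big\{l\ge0:\ \inf_{h\text{ admissible}}D_l(h)\le\delta\Big\}$$
on any one block.

**Theorem 4.1.** *Under the conditions of Theorem 3.1, $\mathbb P(\hat r\ne r)\le K^C/(np)\to0$.*

## 5. Conclusion

The missing indicator matrix can correct the selection bias that it creates, provided it has a detectable component that the target does not share. The correction then costs only a constant factor in mean squared error.

Several questions remain. First, the threshold is located only up to logarithmic factors. Second, the rank and latent dimensions are fixed, and the error law is common to all entries. Last, the results are theoretical, and a practical solver for Step 4 remains to be developed and tested.

## Appendix A. Polynomial Inequalities

Let $\mathcal Q$ be the space of polynomial kernels of degree at most $2K^2$ in each argument. Their ranks are at most $k$.

**Lemma A.1.** *Assume (a)–(d) and $K^{C_0}\le n$.*

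1. *Let $P$ be a polynomial of degree $\lessapprox1$ on $\mathcal A$, $\mathcal B$ or $\mathcal A\times\mathcal B$. Then $|P|\ge\frac12\sup|P|$ on a ball of radius $K^{-C}$ in the domain. Moreover, $P$ and its derivatives up to order four are $\lessapprox\|P\|_2$ uniformly.*
2. *If $\deg h\le K$, then $|h-\mathbb Eh(s)|+|h'|+|h''|\lessapprox[h]$ within distance $K^{-2}$ of $\mathcal S$.*
3. *With probability at least $1-n^{-2}$, on every index set in Algorithm 1, the empirical mean square of every polynomial of degree at most $2K^2$ lies between $\frac12$ and $\frac32$ times its expectation. On this event, the matrix $G_{IJ}$ of any $G\in\mathcal Q$ on a block satisfies*
$$|G_{IJ}|\ge\tfrac12\|G\|_2,\qquad \operatorname{tail}_l(G_{IJ}^\circ)\ge\tfrac12\operatorname{dist}(G,\mathcal R_l).\tag{6}$$

*Proof.* Markov's inequality on a convex body [24] states that $\sup\|\nabla P\|\le C(\deg P)^2\sup|P|$. Shrinking the body toward a maximizer of $|P|$ gives the ball. Integration over the ball gives $\sup|P|\lessapprox\|P\|_2$, and repeated use of Markov's inequality completes part 1.

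For part 2, put $o=\sup_{\mathcal S}|h-\mathbb Eh(s)|$. Markov's inequality and Taylor expansion at the endpoints bound the stated sum by $K^Co$. The polynomial $h(\tilde s)$ is within $K^Cn^{-3}o$ of $h(s)$. Part 1 then gives $o\lessapprox[h]+n^{-3}o$, so $o\lessapprox[h]$.

For part 3, part 1 shows that the vector of an orthonormal polynomial basis has squared length $\lessapprox1$. Each index set has size $\gtrsim n/\log n$. The matrix Chernoff inequality [22] bounds each failure probability by $2k\exp(-n/K^C)$, and there are $O(\log n)$ sets.

On the resulting event, the row and column evaluation maps have left inverses of norm at most $\sqrt2$. These send $\mathbf 1$ to the constant function. Applied on both sides, they send $G_{IJ}$ to $G$, and they send an additive matrix plus a matrix of rank $l$ into $\mathcal R_l$. This proves (6). ∎

By part 2, the kernels $s$, $y$, $sy$ and $m+h(s)$, for $\deg h\le K$ and $[h]\le8L$, are all uniformly within $K^Cn^{-3}$ of $\mathcal Q$.

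## Appendix B. Proofs for Section 2

### B.1 A derivative identity

Rotate $\lambda$ and $f$ so that $B$ is diagonal. Fix $\nu\in\{1,2\}$ with $\sigma_{\nu+1}(B)>0$. Let $\Sigma$ be the leading square block of $B$ of size $\nu+1$, and let $\lambda_*,f_*$ be the corresponding coordinates. Put $\Delta=\lambda_*^\top\Sigma f_*$.

At an interior point with $\Delta\ne0$, restrict the form $v^\top\Sigma v'$ to $v\perp\Sigma f_*$ and $v'\perp\Sigma\lambda_*$. By the cofactor formula, its determinant in orthonormal bases has absolute value
$$\frac{|\Delta|\det\Sigma}{\|\Sigma f_*\|\,\|\Sigma\lambda_*\|}.$$
Its singular value decomposition gives unit vectors $v_1,\dots,v_\nu$ and $v'_1,\dots,v'_\nu$ with
$$v_i^\top Bf=0,\qquad \lambda^\top Bv'_j=0,\qquad v_i^\top Bv'_j=\gamma_i1\{i=j\},\qquad\gamma_i>0.$$
If $\sigma_{\nu+1}(B)\ge1/L$ and $\|B\|\le L$, then $\gamma_i\gtrsim|\Delta|$.

Freeze these directions. Let $\mathcal DG$ be the matrix of mixed derivatives of $G$ at the point. Its rows are indexed by the operators $\partial_{\lambda_i}$ and $\partial^2_{v_i}$, and its columns by $\partial_{f_j}$ and $\partial^2_{v'_j}$. It vanishes on additive kernels and has rank at most one on products. The singular functions of a smooth kernel are smooth, so $\operatorname{rank}\mathcal DG\le r$ for smooth $G\in\mathcal R_r$.

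For $G=\lambda^\top Af+\phi(\theta)$ we have
$$\mathcal DG=\begin{pmatrix}A+\phi'(\theta)B+\phi''(\theta)\,Bf\lambda^\top B&0\\0&2\phi''(\theta)\operatorname{diag}(\gamma_i^2)\end{pmatrix}.\tag{7}$$
The first block is the chain rule. For the others, move $\lambda$ by $tv_i$ and $f$ by $t'v'$. Then $\theta$ changes by $t'\lambda^\top Bv'+tt'v_i^\top Bv'$. Thus $\partial_{t'}G$ at $t'=0$ is affine in $t$, which gives one zero block. The other follows by symmetry. For $v'=v'_j$ the change is $tt'\gamma_i1\{i=j\}$, which gives the last block.

### B.2 Proof of Theorem 2.1

*Part 1.* If $\operatorname{rank}B\ge3$, take $\nu=2$. Since $\operatorname{rank}(A+tB)\ge r$ for all $t$, the first block of (7) has rank at least $r-1$. In model (1), take $\nu=1$. The rows of that block indexed by $\lambda_{m1},\lambda_{m2}$ are those of $A$, so its rank is at least $r$.

In either case, $\phi''(\theta)\ne0$ would force $\operatorname{rank}\mathcal DG>r$. Hence $\phi''(\theta)=0$ on a dense set, and $\phi(\theta)=c+t\theta$. Then $\operatorname{rank}(A+tB)\le r$, so $t=0$.

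*Part 2.* Suppose $q(\theta;e)\ge0$ is smooth and increasing in $\theta$, with $\int q(\theta;e)\,de=pF(\theta)$. Then some law of $(\epsilon,u)$ satisfies
$$\mathbb P\big(\epsilon\in de,\ u\le pF(\theta)\big)=q(\theta;e)\,de\tag{8}$$
on the range of $\theta$. Indeed, give $\epsilon$ the density $\partial_\theta q/(pF')$ when $u=pF(\theta)$. Below this range, use the normalization of $q(\min\theta;\cdot)$. Above it, use any density.

Let $\psi$ be a logistic density with scale so large that $|t\psi'/\psi|<\min F'/F$. Both $pF(\theta)\psi(e)$ and $pF(\theta)\psi(e+t\theta)$ are then valid choices of $q$. Pair the first with $m$ and the second with $m+t\theta$. In both models the density of $x$ on $\{w=1\}$ is $pF(\theta)\psi(x-m)$.

Finally, in model (1),
$$(A+tB)^\top(A+tB)=\operatorname{diag}\big((1+t^2)\mathrm{Id}_{d_s},\ \mathrm{Id}_{d_m},\ t^2\rho^2\mathrm{Id}_{d_\theta}\big).\tag{9}$$
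This gives the last assertion. ∎

### B.3 Proof of Theorem 2.2

Fix $h$ as in (3), and put $e=\operatorname{dist}(m+h(s),\mathcal R_r)+n^{-3}[h]$. Let $\tilde\theta=\lambda^\top Bf+\tilde z$ and $\phi=h\circ\tilde F$. The range of $\theta$ has length $\asymp1$. Markov's inequality and Lemma A.1 give, uniformly,
$$|\phi(\tilde\theta)-h(s)|\lessapprox n^{-3}[h],\qquad |\phi'(\tilde\theta)|+|\phi''(\tilde\theta)|\lessapprox[h].$$

The polynomial $G=\lambda^\top Af+\phi(\tilde\theta)$ is therefore within $K^Ce$ of some $N\in\mathcal R_r$ in $L^2$. Project $N$, in each argument, onto the polynomials of degree at most $\deg G$. This keeps it in $\mathcal R_r$ and does not increase the distance. Lemma A.1 then gives $\sigma_{r+1}(\mathcal DG)\lessapprox e$ wherever $\Delta\ne0$.

Let $S=\sup|\phi''(\tilde\theta)|\lessapprox1$. On a ball of radius $K^{-C}$ we have $|\phi''(\tilde\theta)|\ge S/2$. Since $\partial_{\lambda_1}\partial_{f_1}\Delta\ge1/L$, this ball contains a point with $|\Delta|\ge K^{-C}$, after enlarging $C$.

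Apply (7) at this point, with $\nu=2$ under (e1) and $\nu=1$ under (e2). The first block has $r+1-\nu$ singular values at least $1/L$. Under (e1) this follows from interlacing. Under (e2) it follows by multiplying the block by $\Pi$. Hence
$$\sigma_{r+1}(\mathcal DG)\ge\min(1/L,\,K^{-C}S),$$
and $S\lessapprox e$.

Taylor's theorem now gives $h(s)=c+t\theta+O(K^Ce)$ uniformly, with $|t|\lessapprox[h]\lesssim1$. Consequently
$$\tau_{\rm lin}|t|\lessapprox\operatorname{dist}(m+t\theta,\mathcal R_r)\lessapprox e,\qquad [h]\lessapprox|t|+e.$$
Since $\tau_{\rm lin}\lesssim1$, we get $\tau_{\rm lin}[h]\lessapprox e$, which is the first claim.

In model (1), $\Pi A=A$, and (9) gives $\sigma_{r+1}(A+tB)\ge\min(1,|t|\rho)$. The covariance matrices of $\lambda$ and $f$ are bounded below by (a). Hence $\tau_{\rm lin}\gtrsim\rho$. ∎

## Appendix C. Proofs of the Upper Bounds

Since $\tau\le1$, the hypothesis gives $\delta\le\tau K^{-C_0/2}$ and $K^{C_0}\le n$. Also $1/n\le\delta^2$. We condition on the latent vectors, on the event of Lemma A.1.

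### C.1 The pilots

**Lemma C.1.** *With probability $1-O(n^{-2})$, $\|\hat s-s\|_\infty+\|\hat y-y\|_\infty\lessapprox\delta$.*

*Proof.* The mean of $T$ is $s$ or $sy$. Let $Q$ be the matrix of its approximant in $\mathcal Q$. The entries of $T$ are independent with variance $\lesssim1/p$. Truncate the observed values at $C\log n$ and apply the matrix Bernstein inequality [22]. With probability $1-O(n^{-2})$,
$$\|(T-Q)_{I',J'}\|\le C\Big(\sqrt{n\log n/p}+\frac{\log^2n}p\Big)\le\frac\mu2.$$
Condition on such a $T_{I',J'}$, and write $Q_l=Q_{I_l,J_l}$. Weyl's inequality and expansion around $T_{I_l,J_l}$ give
$$\operatorname{rank}G_l\le k,\quad\|G_l\|\le\mu^{-1},\quad\|G_lQ_l\|,\|Q_lG_l\|\le\tfrac32,\quad\|Q_lG_lQ_l-Q_l\|\le3\mu.$$

By Lemma A.1, the value at $a_i$ of a polynomial of degree at most $2K^2$ is a fixed linear combination of its values on $I_l$. The weight vector $\omega$ has norm $\lessapprox n^{-1/2}$. Define $\omega'$ likewise for $b_j$. Then
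$$Q_{ij}=\omega^\top Q_l\omega',\qquad T_{i,J_l}=\omega^\top Q_l+\xi^\top,\qquad T_{I_l,j}=Q_l\omega'+\xi'.$$
The vectors $\xi,\xi'$ are independent, with second moment matrices at most $(C/p)\mathrm{Id}$. The $l$th estimate differs from $Q_{ij}$ by
$$\omega^\top(Q_lG_lQ_l-Q_l)\omega'+\xi^\top G_lQ_l\omega'+\omega^\top Q_lG_l\xi'+\xi^\top G_l\xi'.$$
The mean square of this error is
$$\lessapprox\frac{\mu^2}{n^2}+\frac1{np}+\frac k{p^2\mu^2}\lessapprox\delta^2.$$
Each estimate is thus within $K^C\delta$ of $Q_{ij}$ with probability at least $3/4$. The $R$ estimates are conditionally independent, so their median fails with probability at most $e^{-R/8}\le n^{-5}$. A union bound finishes the proof. ∎

From now on we work on this event for the blocks concerned. We record four consequences.

First, (6) and Lemma A.1 show that $[\min\hat s,\max\hat s]$ has length at least $K^{-C}$. Hence each $\mathsf T_l$ and its first two derivatives are $\lessapprox1$ within $K^C\delta$ of that interval. Every $\phi$ of degree at most $K$ has an expansion
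$$\phi=c_0+\sum_{l=1}^Kc_l\mathsf T_l,\qquad\max_{l\ge1}|c_l|\lessapprox[\phi].\tag{10}$$

Second, $\hat y$ and each $\mathsf T_l(\hat s)$ are entrywise within $K^C\delta$ of a matrix of rank at most $k$. The Eckart–Young theorem, (10) and $m=y-g(s)$ give
$$|(\mathrm{Id}-\Pi_U)\phi(s)^\circ|\lessapprox\delta[\phi],\qquad|(\mathrm{Id}-\Pi_U)M^\circ|\lessapprox\delta.\tag{11}$$
The same bounds hold on the right for $V$. By (c) and (6), $M^\circ$ has rank $r$ and $\sigma_r(M^\circ)\asymp n$.

Third, $\tilde g$ is admissible. For any admissible $h$, (6) gives $[h]\le4L+K^C\delta[h]$. Hence $[\tilde g-h]\le8L$.

Fourth, $|\tilde g'|\lesssim1$ within $K^C\delta$ of $\mathcal S$. To see this, compare $\tilde g'$ with a difference quotient of step $n^{-2}$, using the Lipschitz bound on $g$ and $|\tilde g''|\lessapprox1$.

### C.2 Compression

The next lemma is the key step. Its error is proportional to $[\phi]$, although compression moves $M^\circ$ by about $\delta$.

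**Lemma C.2.** *For every $l$ and every $\phi$ of degree at most $K$,*
$$\operatorname{tail}_l\big(\Pi_U(M+\phi(s))\Pi_V\big)\ge\tfrac14\operatorname{tail}_l\big(M^\circ+\phi(s)^\circ\big)-K^C\delta[\phi].$$

*Proof.* Put
$$S_1=\mathrm{Id}-(\mathrm{Id}-\Pi_U)M^\circ(M^\circ)^+,\qquad S_2=\mathrm{Id}-(M^\circ)^+M^\circ(\mathrm{Id}-\Pi_V).$$
By (11), both are within $K^C\delta\le\frac12$ of the identity in spectral norm. Moreover $S_1M^\circ S_2=\Pi_UM^\circ\Pi_V$ exactly.

Both $S_1\phi(s)^\circ S_2$ and $\Pi_U\phi(s)^\circ\Pi_V$ are within $K^C\delta[\phi]$ of $\phi(s)^\circ$ in the norm $|\cdot|$. Since $U,V\perp\mathbf 1$, the compressed matrix is within $K^C\delta[\phi]$ of $S_1(M^\circ+\phi(s)^\circ)S_2$. Finally, the inverses of $S_1,S_2$ preserve rank and have norm at most 2. ∎

### C.3 The control function and the rank

The data in a block are independent of its pilots. Given the pilots,
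$$\mathbb E\Big[\hat y+\frac{w(x-\hat y)}{p\hat s}\Big]=y+\frac{(s-\hat s)(y-\hat y)}{\hat s},\qquad \mathbb EH(h)=h(\hat s)+h'(\hat s)(s-\hat s).\tag{12}$$
Thus each of $Z(\tilde g)-M$ and $H(\mathsf T_l)-\mathsf T_l(s)$ has independent entries with means $O(K^C\delta^2)$ and variances $\lessapprox1/p$. Define
$$\zeta=\delta^2+\big|\Pi_U(Z(\tilde g)-M)\Pi_V\big|+\sum_{l=1}^K\big|\Pi_U(H(\mathsf T_l)-\mathsf T_l(s))\Pi_V\big|.$$
The spaces $U,V$ depend only on the pilots and have dimension $\lessapprox1$. Therefore
$$\mathbb E\zeta^2\lessapprox\delta^4+\frac1{n^2p}\lesssim\delta^4.\tag{13}$$

For admissible $h$, put $\phi=\tilde g-h$. Then
$$Z(h)-M-\phi(s)=\big(Z(\tilde g)-M\big)+\big(H(\phi)-\phi(s)\big).$$
The last term is linear in $\phi$ and vanishes on constants. By (10), the compression of the right side has norm $\lessapprox\zeta$. Lemma C.2 and (6) now give, simultaneously for all admissible $h$,
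$$D_l(h)\ge\tfrac18\operatorname{dist}(m+\phi(s),\mathcal R_l)-K^C\big(\delta[\phi]+\zeta\big),\qquad D_r(\tilde g)\le\zeta.\tag{14}$$

Take $l=r$ and $h=\hat h$. Step 4 gives $D_r(\hat h)\lesssim\zeta$. The distance in (14) is at least $\tau[\phi]$, and $K^C\delta\le\tau/16$. Hence
$$[\tilde g-\hat h]\lessapprox\frac\zeta\tau,\qquad\mathbb E[\tilde g-\hat h]^2\lessapprox\frac{\delta^4}{\tau^2}\le\delta^2K^{-C_0}.\tag{15}$$
This proves the second claim of Theorem 3.1.

*Proof of Theorem 4.1.* By (13), $\mathbb P(\zeta>\delta)\lessapprox\delta^2$. Suppose $\zeta\le\delta$. Then $\hat r\le r$ by (14). For every admissible $h$,
$$\operatorname{dist}(m+\phi(s),\mathcal R_{r-1})\ge\max\big(\tau[\phi],\ 1/L-[\phi]\big)\ge\frac\tau{2L}.$$
So (14) gives $\inf_hD_{r-1}(h)\ge\tau/(16L)-K^C\delta>\delta$, and $\hat r=r$. ∎

### C.4 Proofs of Theorems 3.1 and 3.2

Fix a block and condition on all data outside it. This fixes its pilots and the successor's $\hat h$, and hence $\hat{\mathcal P}$. Put $\phi=\tilde g-\hat h$, and let $c_\phi$ be the mean of $\phi(s(a,b))$. By (12) and Lemma A.1,
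$$Z(\hat h)=M+c_\phi+E+N,\qquad\|E\|_\infty\lessapprox\delta^2+[\phi].$$
Here $E$ is fixed, and $N$ has independent centered entries with variances $\lesssim(1+K^C[\phi]^2)/p$. Also
$$\|\tilde M-M-c_\phi\|_\infty\le\eta:=K^C(\delta+[\phi]).$$

Define $\Pi_1,\Pi_2$ as in Step 5, with $M$ in place of $\tilde M$. Suppose first that $\eta$ is below a small constant, and let $\tilde M^\circ_r$ be the rank-$r$ truncation of $\tilde M^\circ$. Wedin's inequality [23] states that $\|X^+-Y^+\|\le2\|X^+\|\|Y^+\|\|X-Y\|$ for matrices of equal rank. It gives $\|(\tilde M_r^\circ)^+-(M^\circ)^+\|\lesssim\eta/n$. Since
$$\hat\Pi_1-\Pi_1=\tilde M^\circ(\tilde M_r^\circ)^+-M^\circ(M^\circ)^+,$$
the rows of $\hat\Pi_1-\Pi_1$ have norm $\lesssim\eta/\sqrt n$. The rows of $\Pi_1$, and hence of $\hat\Pi_1$, have norm $\lesssim1/\sqrt n$. The same holds for $\hat\Pi_2$. Therefore
$$M-\hat{\mathcal P}(M)=(\Pi_1-\hat\Pi_1)M^\circ(\Pi_2-\hat\Pi_2)\quad\text{has entries }O(\eta^2).\tag{16}$$
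For larger $\eta$, the bound $|M-\hat{\mathcal P}(M)|\lesssim\eta^2$ is trivial. In all cases $\eta^2\lessapprox\delta^2+[\phi]$.

The map $\hat{\mathcal P}$ is an orthogonal projection of rank $O(n)$ that fixes constants. Hence
$$\mathbb E\big|\hat{\mathcal P}(Z(\hat h))-M-c_\phi\big|^2\lesssim\delta^2+K^C\big(\delta^4+[\phi]^2\big).\tag{17}$$

Now remove the conditioning on the outside data. We have $\mathbb E(\bar w/p-\bar s)^2\lesssim\delta^2/n$. So $|\bar w/p-\bar s|\le\delta$ outside an event of probability $O(1/n)$, and then
$$|\hat h(\bar w/p)+c_\phi-g(\bar s)|\lesssim K^C[\phi]+|\bar w/p-\bar s|+n^{-3}.\tag{18}$$
Clipping cannot increase the error, and it limits the contribution of all exceptional events to $O(1/n)$. Combining (15), (17) and (18) over the nine blocks proves Theorem 3.1.

For Theorem 3.2, (15) gives $K^C[\phi]=o_p(\delta)$. On an event of probability tending to one, the row bounds above give $\|\hat\Pi_1\|_\infty+\|\hat\Pi_2\|_\infty\lesssim1/n$, and so
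$$\|\Gamma\|_\infty\lesssim\frac1n,\qquad\sum|\Gamma_{i'j'}|\lesssim1,\qquad\|\Gamma\|_F^2\asymp\frac1n.$$
The lower bound holds because the range of $\hat{\mathcal P}$ contains all additive matrices. By (16) and (18), the unclipped error is $\langle\Gamma,N\rangle+o_p(\delta)$. In particular, clipping is inactive with probability tending to one.

On the same event $|\hat h'(\hat s)|$ is bounded entrywise. The entries of $N$ then have conditional variances $\asymp1/p$, and third and fourth absolute moments $\lesssim p^{-2}$ and $\lesssim p^{-3}$. Thus $\mathbb V=\operatorname{var}\langle\Gamma,N\rangle\asymp\delta^2$, while the sum of the third absolute moments of the summands is $O(\delta^4)$. Lyapunov's theorem applies.

The sum $\sum\Gamma_{i'j'}^2N_{i'j'}^2$ has mean $\mathbb V$ and variance $O(\delta^6)$. Since $\|Z(\hat h)-\tilde M-N\|_\infty=o_p(1)$, we obtain $\hat{\mathbb V}_{ij}/\mathbb V\to1$ in probability. The weights for a difference of two entries satisfy the same three bounds. ∎

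## Appendix D. Proof of Theorem 3.3

The upper bounds follow from Theorem 3.1 and from the estimator $\hat M=0$.

For the lower bounds, let $a=(\lambda_m,\lambda_\theta,\omega)$ and $b=(f,\omega')$ be uniform. With $t=1/8$, put
$$\theta_s=\lambda_\theta^\top f/r,\qquad \xi=\cos(\omega-\omega'),\qquad\theta=\theta_s+\rho\xi,\qquad F(\theta)=(\theta+4)/8,$$
$$m^0=\lambda_m^\top f,\qquad m^1=m^0+t\theta_s.$$
Both targets satisfy (c) and (e2). The centered kernel of $m^j+t'\theta$ has $r$ singular values at least $1/3$, and two more equal to $|t'|\rho/2$. Hence $\tau_{\rm lin}\gtrsim\rho$, and Theorem 2.2 gives
$$\tau\ge K^{-C}\rho-n^{-3}.\tag{19}$$
Let $\psi$ be the standard logistic density, so that $|\psi'|\le\psi$.

### D.1 The bound $1/(np)$

Take $\rho=1$, the target $m^0$, and $\epsilon\sim\psi$ independent of $u$. By (19), this model lies in the class. Reveal all latent variables except the first coordinates of the $\lambda_{m,i}$. The indicators do not depend on these coordinates. Given the indicators, the Fisher information for the $i$th coordinate is at most $\sum_jw_{ij}$.

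The uniform density on $[-1,1]$ is at least half the density $\cos^2(\pi x/2)$, whose Fisher information is $\pi^2$. The van Trees inequality therefore bounds the Bayes risk for that coordinate below by $c/(1+\sum_jw_{ij})$. By Jensen's inequality, its average over the indicators is at least $c/(np)$.

Subtract the known terms from row $i$ of $\hat M$, and project the result onto the centered vector $(f_{j1})_j$. This gives an estimator of the unknown coordinate. The loss $\ell(\hat M,M)$ is at least the average squared error of these estimators times the empirical variance of $(f_{j1})_j$. Hence $\mathbb E\ell\gtrsim1/(np)$.

### D.2 The bound of order one

Take $\rho=c_1\delta$ for a small constant $c_1$, and let $\xi'$ be an independent copy of $\xi$. Pair $m^0$ and $m^1$ with the error laws defined through (8) by
$$q_0(\theta;e)=p\,\mathbb E\big[F(\theta+\rho\xi')\psi(e+t\rho\xi')\big],\qquad q_1(\theta;e)=pF(\theta)\psi(e+t\theta).$$
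Both integrate to $pF(\theta)$. Both increase in $\theta$, since $F'=1/8$ and $tF\le3/32$. Their control functions are $-t\rho^2/(16s)$ and $-t(8s-4)$. So (a)–(d) hold, and by (19) both models lie in the class.

Condition on $(\lambda_m,\lambda_\theta,f)$, which fixes both targets. Given $\xi$, the densities of $e=x-m^0$ on $\{w=1\}$ in the two models are
$$p\,\mathbb E_{\xi'}\big[F(\theta_s+\rho\xi+\rho\xi')\psi(e+t\rho\xi')\big]\quad\text{and}\quad pF(\theta_s+\rho\xi)\psi(e+t\rho\xi).$$
Since $F$ is affine and $\mathbb E\xi=0$, their averages over $\xi$ are exactly equal. Call the common averaged law of the cell $\bar P_{ij}$, and put $\bar P=\bigotimes\bar P_{ij}$.

Fix either model, and let $P$ be its law after integrating out the angles. Write $1+\Lambda_{ij}(\xi)$ for the likelihood ratio of a cell with respect to $\bar P_{ij}$. Then $\Lambda_{ij}=O(\rho)$ on $\{w=1\}$ and $\Lambda_{ij}=O(p\rho)$ on $\{w=0\}$. Its average over $\xi$ is zero. With a second, independent set of angles,
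$$1+\chi^2(P\,\|\,\bar P)=\mathbb E\prod_{i,j}(1+\kappa_{ij})\le\mathbb E\exp\sum_{i,j}\kappa_{ij},\qquad\kappa_{ij}=\int\Lambda_{ij}(\xi_{ij})\Lambda_{ij}(\tilde\xi_{ij})\,d\bar P_{ij}.$$

We have $|\kappa_{ij}|\le Cp\rho^2$. The law of $\cos(\omega-\omega')$ is unchanged by conditioning on either angle. Thus $\kappa_{ij}$ has mean zero given the row angles, and also given the column angles. Symmetrizing over the rows and then over the columns bounds the last expectation by
$$\mathbb E\exp(\varepsilon^\top\Xi\,\varepsilon'),\qquad\Xi=(4\kappa_{ij}),$$
where $\varepsilon,\varepsilon'$ are independent vectors of random signs.

Since $\cosh x\le e^{x^2/2}$, replacing each sign vector in turn by a standard Gaussian vector can only increase this expectation. Now $\|\Xi\|_F\le Cnp\rho^2=Cc_1^2$. For small $c_1$, the Gaussian expectation given $\Xi$ is
$$\det(\mathrm{Id}-\Xi^\top\Xi)^{-1/2}\le\exp\|\Xi\|_F^2\le\tfrac54.$$
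Each model is therefore within total variation $1/4$ of $\bar P$, and the two are within $1/2$ of each other.

For every estimator,
$$\ell(\hat M,M^0)+\ell(\hat M,M^1)\ge\tfrac12\ell(M^0,M^1).$$
So the two conditional risks sum to at least $\ell(M^0,M^1)/4$. This is $t^2/4$ times the empirical variance of $\theta_s$, whose expectation is bounded below. ∎

## References

1. A, Y., Fan, X., Jing, B. and Zhang, B. (2025). Leveraging shared factor structures for enhanced matrix completion with nonconvex penalty regularization. arXiv:2504.04020.
2. A, Y., Zhang, G., Zeng, Y. and Zhang, B. (2025). Computational efficient and minimax optimal nonignorable matrix completion. arXiv:2504.04016.
3. Abadie, A., Agarwal, A., Dwivedi, R. and Shah, A. (2024). Doubly robust inference in causal latent factor models. arXiv:2402.11652.
4. Agarwal, A., Dahleh, M., Shah, D. and Shen, D. (2021). Causal matrix completion. arXiv:2109.15154.
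5. Ahn, H. and Powell, J. L. (1993). Semiparametric estimation of censored selection models with a nonparametric selection mechanism. *J. Econometrics* 58.
6. Angrist, J. D. and Krueger, A. B. (1995). Split-sample instrumental variables estimates of the return to schooling. *J. Bus. Econom. Statist.* 13.
7. Basu, S., Pollack, R. and Roy, M.-F. (1996). On the combinatorial and algebraic complexity of quantifier elimination. *J. ACM* 43.
8. Blundell, R., Chen, X. and Kristensen, D. (2007). Semi-nonparametric IV estimation of shape-invariant Engel curves. *Econometrica* 75.
9. Chen, X., Niu, X., Xu, G. and Zhu, J. (2026). Noisy matrix completion under informative missingness. arXiv:2610.04859.
10. Chernozhukov, V. et al. (2018). Double/debiased machine learning for treatment and structural parameters. *Econom. J.* 21.
11. Heckman, J. J. (1979). Sample selection bias as a specification error. *Econometrica* 47.
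12. Huang, C. and Gu, Y. (2026). From good starts to optimal inference: generalized latent factor models with missingness and implicit regularization. arXiv:2609.11740.
13. Jedra, Y., Mann, S., Park, C. and Shah, D. (2023). Exploiting observation bias to improve matrix completion. arXiv:2306.04775.
14. Jin, H., Ma, Y. and Jiang, F. (2022). Matrix completion with covariate information and informative missingness. *J. Mach. Learn. Res.* 23.
15. Kim, D. and Lee, Y. J. (2025). Point-identifying semiparametric sample selection models with no excluded variable. arXiv:2502.05353.
16. Li, J., Wang, J., Wong, R. K. W. and Chan, K. C. G. (2024). A pairwise pseudo-likelihood approach for matrix completion with informative missingness. *NeurIPS*.
17. Mao, X., Wong, R. K. W. and Chen, S. X. (2021). Matrix completion under low-rank missing mechanism. *Statist. Sinica* 31.
18. Moon, H. R. and Weidner, M. (2018). Nuclear norm regularized estimation of panel regression models. arXiv:1810.10987.
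19. Pan, Z. and Zhang, Y. (2024). Locally robust semiparametric estimation of sample selection models without exclusion restrictions. arXiv:2412.01208.
20. Perry, A., Wein, A. S., Bandeira, A. S. and Moitra, A. (2018). Optimality and sub-optimality of PCA I: spiked random matrix models. *Ann. Statist.* 46.
21. Sportisse, A., Boyer, C. and Josse, J. (2020). Estimation and imputation in probabilistic principal component analysis with missing not at random data. *NeurIPS*.
22. Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12.
23. Wedin, P.-Å. (1973). Perturbation theory for pseudo-inverses. *BIT* 13.
24. Wilhelmsen, D. R. (1974). A Markov inequality in several dimensions. *J. Approx. Theory* 11.
25. Xia, D. and Yuan, M. (2021). Statistical inferences of linear forms for noisy matrix completion. *J. R. Stat. Soc. B* 83.
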